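\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title{The projective heat map at infinity and on convex hexagons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
The projective heat map replaces a polygon by the polygon formed by the projective midpoints of its sides. Schwartz conjectured that its iterates converge to the projectively regular polygon, and gave a computer assisted proof for pentagons.

We prove this convergence for all convex hexagons.

For every $N\geq 5$ we prove that convex $N$-gons cannot degenerate: a single compact subset of their moduli space absorbs all orbits. It follows that every convex polygon shrinks to a point exponentially fast. The proofs use no computer calculation. Convergence to the regular polygon for $N\geq 7$ remains open.
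\end{abstract}

\section{Introduction}

\subsection{Geometric motivation: projective midpoints and regular polygons}

Joining the midpoints of consecutive sides of a plane polygon is a linear operation. Its iterates shrink a convex polygon to a point and, up to affine maps, make it regular.

Schwartz \cite{S3} introduced a version of this operation which commutes with projective transformations. Let $A,B,C,D$ be consecutive vertices of a polygon. Put $Q=AB\cap CD$ and $R=AC\cap BD$. The {\it projective midpoint} of the side $BC$ is the point $BC\cap QR$. The {\it projective heat map} $H$ sends a polygon $P$ to the polygon whose $i$-th vertex is the projective midpoint of the side $(i,i+1)$ of $P$.

Let $N\geq 5$. A {\it convex $N$-gon} is a compact convex polygon in an affine chart of $\R{\mathbb P}^2$ with exactly $N$ vertices, labelled cyclically by $\Z/N\Z$. Denote by ${\cal C}_N$ the space of projective equivalence classes of convex $N$-gons. It is a non-compact manifold of dimension $2N-8$, and $H$ maps it continuously to itself. The class of the regular $N$-gon is a fixed point.

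\begin{conjecture}\label{conj}
For every convex $N$-gon $P$, the sequence $H^n(P)$ converges in ${\cal C}_N$ to the regular class.
\end{conjecture}

Schwartz conjectured this convergence for almost all polygons, convex or not \cite[Conjecture 1.1]{S3}. With the help of a computer he proved it for all convex pentagons and for almost all pentagons. Kaschner and Roeder \cite[Section 5.1]{KR} ask whether the convex statement extends to arbitrary $N$.

Le \cite{L} placed $H$ in a one-parameter family of maps and extended the theorem on convex pentagons to that family. He also conjectured that polygons collapse to a point for a range of parameters which includes $H$, and proved this for convex pentagons \cite[Conjecture 2(i), Theorem 4]{L}. To our knowledge, the global convergence results in the literature are confined to $N=5$.

We settle the next case of the conjecture.

\begin{theorem}\label{thhex}
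Conjecture \ref{conj} holds for $N=6$. The convergence is uniform on compact subsets of ${\cal C}_6$.
\end{theorem}

For arbitrary $N$ we show that no orbit escapes to infinity, even along a subsequence.

\begin{theorem}\label{thcomp}
For every $N\geq 5$ there is a compact set ${\cal K}_N\subset{\cal C}_N$ with the following property. For any compact ${\cal L}\subset{\cal C}_N$, one has $H^n({\cal L})\subset{\cal K}_N$ for all sufficiently large $n$.
\end{theorem}

This gives Le's collapse statement for the map $H$ and all convex polygons.

\begin{corollary}\label{collapse}
For every $N\geq 5$ there is $q_N<1$ such that, for any convex $N$-gon $P$ in the Euclidean plane, the diameter of $H^n(P)$ is $O(q_N^n)$. In particular the nested polygons $H^n(P)$ shrink to a point.
\end{corollary}

We do not prove Conjecture \ref{conj} for $N\geq 7$. Theorem \ref{thcomp} provides a compact global attractor ${\cal A}_N$, and the conjecture would follow if ${\cal A}_N$ were a single point.

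\subsection{Algebraic perspective: balanced lifts}

Represent four consecutive vertices by vectors in $\R^3$, scaled so that $A+C=B+D$. Then $R=A+C$ and $Q=B-A$, so the projective midpoint is $Q+R=B+C$. Equivalently:
\begin{equation}\label{mid}
\begin{array}{c}
\mbox{if a non-zero linear form $\ell$ satisfies $\ell(A)=\ell(D)=0$ and $\ell(B)=\ell(C)$,}\\
\mbox{then the projective midpoint of $BC$ is represented by $B+C$.}
\end{array}
\end{equation}

Realize the affine chart containing a convex $N$-gon $P$ as the plane $z=1$ in $\R^3$. A {\it lift} of $P$ is a sequence $V_i\in\R^3$, $i\in\Z$, where $V_i$ is a positive multiple of the $i$-th vertex. Set
$$
{\cal I}=\{(i,j,k)\in\Z^3\mid i<j<k<i+N\},\qquad p_{i,j,k}=\det(V_i,V_j,V_k).
$$
We orient $\R^3$ so that $p_I>0$ for all $I\in{\cal I}$. Conversely, vectors $V_1,\dots,V_N$ with $p_{i,j,k}>0$ for $i<j<k$ define a convex $N$-gon.

\begin{definition}
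A lift is {\rm balanced} if $p_{i-1,i,i+2}=p_{i-1,i+1,i+2}$ for all $i$.
\end{definition}

Rescaling $V_i\mapsto c_iV_i$ multiplies the ratio of these two determinants by $c_i/c_{i+1}$. So a balanced lift exists, is unique up to a constant factor, and satisfies
$$
V_{i+N}=\tau V_i
$$
for some $\tau>0$. We call $\tau=\tau(P)$ the {\it twist} of $P$.

For a balanced lift, Cramer's rule gives
\begin{equation}\label{rec}
u_iV_{i+2}-h_iV_{i+1}+h_iV_i-v_iV_{i-1}=0,\qquad u_i+2h_i+v_i=1.
\end{equation}
Writing $D_i=p_{i-1,i,i+1}$, the coefficients are determined by
\begin{equation}\label{cramer}
u_i:h_i:h_i:v_i\;=\;D_i:p_{i-1,i,i+2}:p_{i-1,i+1,i+2}:D_{i+1}.
\end{equation}
They are positive, $N$-periodic in $i$, and continuous on ${\cal C}_N$. Since $D_{i+N}=\tau^3D_i$,
\begin{equation}\label{twist}
\prod_{i=1}^N v_i=\tau^3\prod_{i=1}^N u_i.
\end{equation}

By (\ref{mid}), the vectors $S_i=V_i+V_{i+1}$ form a lift of $H(P)$. Thus {\it the projective heat map is the linear midpoint map, followed by the rescaling which makes the new lift balanced}. We will see that convexity forces the rescaling factors at neighbouring vertices to have ratio between $1/2$ and $2$, however degenerate $P$ may be.

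\vskip 2mm
{\bf Example.} For the regular $N$-gon, $\tau=1$ and $u_i=v_i=1/(4+4\cos\frac{2\pi}{N})$. The lift $S_i$ is already balanced.

\paragraph{Reversal.} Replacing $V_i$ by $V_{-i}$, and reversing the orientation of $\R^3$, preserves balanced lifts. It exchanges the roles of $u$ and $v$, inverts $\tau$, and commutes with $H$ up to a cyclic shift of the labels. We use it to reduce statements to the case $\tau\leq 1$.

\subsection{The heat map at infinity}

The vectors $\widehat V_i=D_i^{-1/3}V_i$ obtained from a balanced lift are $N$-periodic. We measure the degeneration of a polygon by
$$
M(P)=\max_{i,j,k}\bigl|\det(\widehat V_i,\widehat V_j,\widehat V_k)\bigr|.
$$
This is a continuous function on ${\cal C}_N$, invariant under reversal and cyclic shifts. Theorem \ref{thcomp} comes from an estimate
\begin{equation}\label{main}
M(H^n(P))\leq C\max\bigl(1,\;q^nM(P)\bigr),
\end{equation}
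where $C$ and $q<1$ depend only on $N$. The proof has two steps.

\begin{enumerate}
\item Up to bounded factors, the determinants $p_I$ of $H^{2N}(P)$ are given by a tropical formula in those of $P$. It shows that $2N$ iterations remove every degeneration, provided the twist stays away from $0$ and $\infty$.

\item If the twist is very small, then after $2N$ iterations one coefficient $v_j$ is small, and it stays small for a long time. During this time the linear system governing the vectors $\widehat V_i$ is almost triangular, with diagonal entries uniformly less than $1$. So $M$ decreases.
\end{enumerate}

\subsection{Hexagons and their central triangles}

The three main diagonals of a convex hexagon $P$ bound its {\it central triangle}, which may reduce to a point. Let $s_1,s_2,s_3$ be the lengths of its sides in the Hilbert metric of $P$, normalized as half the logarithm of the cross-ratio. Put
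$$
m(P)=\max_k\,\sinh s_k.
$$
This is a continuous function on ${\cal C}_6$. We prove that
\begin{equation}\label{hexineq}
m(H(P))\;\leq\; m(P)\,\frac{16\,m(P)+3}{16\,m(P)+11}.
\end{equation}
The function $m$ vanishes exactly on the {\it Brianchon hexagons}, those whose main diagonals are concurrent. On them $H$ turns out to be linear. These two facts and Theorem \ref{thcomp} give Theorem \ref{thhex}.

\paragraph{Earlier techniques.} Describing polygons by third order difference equations is standard in the theory of the pentagram map \cite{OST}. Lemma \ref{step} is a refactorization of difference operators of the kind used by Izosimov \cite{I}. Replacing subtraction free expressions by their tropicalizations, in order to study a positive space near infinity, is the technique of Fock and Goncharov \cite[Section 2.1]{FG}. We combine it with the expansion of determinants over non-colliding paths, which goes back to Karlin and McGregor \cite{KM}.

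For the pentagram map, precompactness of convex orbits follows from a conserved quantity with compact level sets \cite{S2}; our proof uses no conserved quantity. The passage from bounded Hilbert diameter to collapse is Schwartz's argument from \cite{S1}.

\section{Compactness of orbits and convergence of hexagons}

Throughout this section $V_i$ is a balanced lift of $P$, unless another lift is specified. A prime marks the quantities attached to $H(P)$.

\subsection{One step of the heat map}

\begin{lemma}\label{conv}
One has $u_i<h_i$ and $v_i<h_i$. In particular $u_i,v_i<1/3$ and $h_i<1/2$.
\end{lemma}

{\bf Proof.} Apply $\det(V_{i-1},V_i,\,\cdot\,)$ to the relation (\ref{rec}) with index $i+1$. Using (\ref{cramer}), we get
$$
u_{i+1}\,p_{i-1,i,i+3}=h_{i+1}(p_{i-1,i,i+2}-D_i)=h_{i+1}D_i\Bigl(\frac{h_i}{u_i}-1\Bigr).
$$
The left side is positive because $N\geq 5$. So $u_i<h_i$, and reversal gives $v_i<h_i$. The remaining bounds follow from $u_i+2h_i+v_i=1$. \qed

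\vskip 2mm
Set
$$
a_i=u_{i+1}+h_{i+1}-u_i,\qquad b_i=v_i+h_i-v_{i+1}.
$$
The normalization in (\ref{rec}) gives $b_i-a_i=h_{i+1}-h_i$. Hence, by Lemma \ref{conv},
\begin{equation}\label{ab}
2a_i-b_i=u_{i+1}+h_i-u_i>u_{i+1},\qquad 2b_i-a_i=v_i+h_{i+1}-v_{i+1}>0.
\end{equation}
It follows that $a_i,b_i>0$, that $3b_i>u_{i+1}$, and that
\begin{equation}\label{two}
\tfrac12<a_i/b_i<2.
\end{equation}

\begin{lemma}\label{step}
Define $\gamma_i$ by $\gamma_0=1$ and $\gamma_{i+1}/\gamma_i=a_i/b_i$. Then $V_i'=\gamma_i(V_i+V_{i+1})$ is a balanced lift of $H(P)$. Moreover,
\begin{equation}\label{persist}
\tau'<2^N\tau,\qquad v_i'<3v_i/u_{i+1}.
\end{equation}
\end{lemma}

{\bf Proof.} In terms of $S_i=V_i+V_{i+1}$, the sum of the relations (\ref{rec}) with indices $i$ and $i+1$ reads
$$
u_{i+1}S_{i+2}-a_iS_{i+1}+b_iS_i-v_iS_{i-1}=0.
$$
Substitute $S_i=V_i'/\gamma_i$. The two middle coefficients become $a_i/\gamma_{i+1}$ and $b_i/\gamma_i$. They are equal, so the lift $V'$ is balanced. Its twist is $\tau\prod_{i=1}^N a_i/b_i<2^N\tau$. Finally,
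$$
\frac{v_i'}{h_i'}=\frac{v_i/\gamma_{i-1}}{b_i/\gamma_i}<\frac{2v_i}{b_i}<\frac{6v_i}{u_{i+1}},
$$
and $h_i'<1/2$. \qed

\vskip 2mm
Next we write the step in terms of the normalized vectors $\widehat V_i$.

\begin{lemma}\label{diag}
One has $\widehat V_i'=\lambda_i\widehat V_i+\mu_i\widehat V_{i+1}$, with positive coefficients which have the following properties.

i) $\lambda_i,\mu_i<2$ and $\mu_i^3<4v_i$. In particular $M(H(P))\leq 64\,M(P)$.

ii) For every $c>0$ there is $\rho(c)<1$ such that $u_{i+1}\geq c$ implies $\lambda_i\leq\rho(c)$.
\end{lemma}

{\bf Proof.} The determinant $\det(S_{i-1},S_i,S_{i+1})$ is the sum of the four determinants in (\ref{cramer}). So it equals $D_i/u_i=D_{i+1}/v_i$, and $D_i'$ is $\gamma_{i-1}\gamma_i\gamma_{i+1}$ times this number. This gives the formula for $\widehat V_i'$, with
$$
\lambda_i^3=u_i\theta_i,\qquad \mu_i^3=v_i\theta_i,\qquad
\theta_i=\frac{\gamma_i^2}{\gamma_{i-1}\gamma_{i+1}}=\frac{a_{i-1}}{b_{i-1}}\cdot\frac{b_i}{a_i}.
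$$
By (\ref{two}) we have $\theta_i<4$. Together with Lemma \ref{conv} and multilinearity of the determinant, this proves i).

For ii), write $u,h,v$ for $u_i,h_i,v_i$, and $w$ for $u_{i+1}$. By (\ref{ab}) and $h_{i+1}<1/2$,
$$
\frac{b_i}{a_i}=2-\frac{w+h-u}{w+h_{i+1}-u}\leq 2-\frac{w+h-u}{w+\frac12-u}=1+\frac{u+v}{1-2u+2w}.
$$
In the same way,
$$
\frac{a_{i-1}}{b_{i-1}}=2-\frac{v_{i-1}+h-v}{v_{i-1}+h_{i-1}-v}\leq 1+\frac{u+v}{1-2v+2v_{i-1}}\leq\frac{1+u-v}{1-2v}.
$$
So if $w\geq c$, then
$$
\lambda_i^3\leq F_c(u,v):=u\cdot\frac{1+u-v}{1-2v}\cdot\Bigl(1+\frac{u+v}{1-2u+2c}\Bigr).
$$

Consider the compact set $\Delta$ of pairs $(u,v)$ with $0\leq u,v\leq h$, where $2h=1-u-v$. On $\Delta$ we have
$$
(1-2u)(1-2v)-u=4h^2-(2hu+2u^2-uv+v^2)\geq 0.
$$
Indeed, for fixed $h$ the bracket on the right is a convex function on the square $[0,h]^2$, and its values at the corners are $0,\,h^2,\,4h^2,\,4h^2$. Therefore
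$$
F_0(u,v)=\frac{u\,(1-(u-v)^2)}{(1-2u)(1-2v)}\leq 1\quad\mbox{on }\Delta.
$$
For $c>0$ we have $F_c<F_0$ where $u>0$, and $F_c=0$ where $u=0$. So the maximum of $F_c$ on $\Delta$ is less than $1$. Take $\rho(c)$ to be its cube root. \qed

\subsection{A tropical formula for the iterates}

We order triples of integers componentwise and write ${\bf 1}=(1,1,1)$. Let $p_I^{(n)}$ be the determinants of the balanced lift of $H^n(P)$ obtained by applying Lemma \ref{step} $n$ times. Let ${\cal I}_0\subset{\cal I}$ be the finite set of triples with entries in $[0,2N]$.

\begin{proposition}\label{trop}
There is a constant $C_0$, depending only on $N$, such that if $\tau(P)\leq 1$, then for all $I\in{\cal I}_0$
$$
C_0^{-1}\,p_I^{*}\leq p_I^{(2N)}\leq C_0\,p_I^{*},\qquad\mbox{where}\quad
p_I^{*}:=\max\{p_K\mid K\in{\cal I},\ K\geq I\}.
$$
\end{proposition}

{\bf Proof.} For $I=(i,j,k)\in{\cal I}$, Lemma \ref{step} gives
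$$
p_I'=\gamma_i\gamma_j\gamma_k\sum_{\varepsilon\in\{0,1\}^3}p_{I+\varepsilon}.
$$
If $I+\varepsilon\notin{\cal I}$, then two of the three vectors are proportional and the term vanishes. All the other terms are positive.

Iterating, we express $p_I^{(2N)}$ as a sum over paths $I=I_0,I_1,\dots,I_{2N}$ in ${\cal I}$ with steps in $\{0,1\}^3$. There are at most $8^{2N}$ paths. Each contributes $p_{I_{2N}}$ times a product of $6N$ rescaling factors. For $I\in{\cal I}_0$ the indices of these factors lie in $[0,4N]$, so by (\ref{two}) each factor lies in $[2^{-4N},2^{4N}]$. Hence $p_I^{(2N)}$ is comparable, with constants depending only on $N$, to the maximum of $p_K$ over the endpoints $K$ of the paths.

The endpoints are exactly the triples $K\in{\cal I}$ with $I\leq K\leq I+2N{\bf 1}$. Indeed, ${\cal I}$ is closed under componentwise minimum, so $I_t=\min(I+t{\bf 1},K)$ is a path from $I$ to such a $K$.

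It remains to see that the other triples $K\geq I$ in ${\cal I}$ do not increase the maximum. Any two entries of $K-I$ differ by less than $N$. So if one entry exceeds $2N$, then $K-N{\bf 1}\geq I$. Also $p_{K-N{\bf 1}}=\tau^{-3}p_K\geq p_K$. After finitely many such replacements we reach an endpoint. \qed

\begin{corollary}\label{cortrop}
i) There is $c_N\in(0,1)$ such that $\tau(P)\leq 1$ implies $u_i(H^{2N}(P))\geq c_N$ for all $i$.

ii) For every $T\geq 1$, the image under $H^{2N}$ of the set $\{T^{-1}\leq\tau\leq T\}$ is relatively compact in ${\cal C}_N$.
\end{corollary}

{\bf Proof.} i) Take $1\leq i\leq N$ and $I=(i-1,i,i+1)$. By (\ref{cramer}), the number $1/u_i(H^{2N}(P))$ is a sum of four ratios $p_J^{(2N)}/p_I^{(2N)}$ with $J\in{\cal I}_0$ and $J\geq I$. For such $J$ we have $p_J^*\leq p_I^*$. So each ratio is at most $C_0^2$.

ii) By reversal we may assume $T^{-1}\leq\tau\leq 1$. For $I,J\in{\cal I}_0$ we have $J+2N{\bf 1}\geq I$, and hence
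$$
p_I^*\geq p_{J+2N{\bf 1}}^*=\tau^6p_J^*.
$$
Thus all ratios $p_J^{(2N)}/p_I^{(2N)}$ with $I,J\in{\cal I}_0$ are at most $r=C_0^2T^6$.

Apply a linear map taking the vectors with indices $1,2,3$ in the lift of $H^{2N}(P)$ to the standard basis. The vectors with indices $1,\dots,N$ then form a $3\times N$ matrix whose maximal minors all lie in $[r^{-1},r]$. Its entries outside the first three columns are, up to sign, maximal minors. Such matrices form a compact set, which maps continuously to ${\cal C}_N$. \qed

\subsection{Polygons with very small or very large twist}

\begin{proposition}\label{halve}
There are an integer $n_1\geq 2N$ and a number $T\geq 1$, depending only on $N$, such that
$$
\tau(P)\notin[T^{-1},T]\quad\Longrightarrow\quad M(H^{n_1}(P))\leq\tfrac12M(P).
$$
\end{proposition}

{\bf Proof.} By reversal we may assume $\tau(P)<T^{-1}$. Write $n_1=2N+n$ and $P_t=H^{2N+t}(P)$. We will choose $n\geq N$ first, and then $T\geq 2^{Nn_1}$.

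By (\ref{persist}), the polygons $P,H(P),\dots,H^{n_1}(P)$ all have twist at most $1$. Corollary \ref{cortrop}i), applied to $H^t(P)$, gives
\begin{equation}\label{ulow}
u_i(P_t)\geq c_N\qquad\mbox{for all $i$ and $0\leq t\leq n$}.
\end{equation}
So by Lemma \ref{diag}ii) we have $\lambda_i(P_t)\leq\rho$ in this range, where $\rho=\rho(c_N)<1$ depends only on $N$.

The twist of $P_0$ is at most $2^{2N^2}/T$. By (\ref{twist}) there is an index $j$ with $v_j(P_0)\leq 2^{6N}T^{-3/N}$. By (\ref{persist}) and (\ref{ulow}), the same index satisfies $v_j(P_t)\leq(3/c_N)^tv_j(P_0)$. Lemma \ref{diag}i) now gives
$$
\mu_j(P_t)\leq\eta:=\bigl(4\,(3/c_N)^n\,2^{6N}\,T^{-3/N}\bigr)^{1/3},\qquad 0\leq t\leq n.
$$
For fixed $n$, the number $\eta$ tends to $0$ as $T\to\infty$.

Apply Lemma \ref{diag} $n$ times. It expresses each normalized vector of $P_n$ as a non-negative combination of the normalized vectors of $P_0$, with one term for each of $2^n$ walks on $\Z/N\Z$. At every step a walk either stays at $i$, with a weight $\lambda_i$, or moves from $i$ to $i+1$, with a weight $\mu_i$.

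There are at most $(n+1)^N$ walks with fewer than $N$ moves, and each has weight at most $2^N\rho^{\,n-N}$. A walk with at least $N$ moves goes around the circle. It therefore contains a move from $j$ to $j+1$, and has weight at most $2^n\eta$. So the sum of the coefficients is at most
$$
\Sigma=(n+1)^N2^N\rho^{\,n-N}+4^n\eta.
$$
By multilinearity and Lemma \ref{diag}i),
$$
M(P_n)\leq\Sigma^3M(P_0)\leq\Sigma^3\,64^{2N}M(P).
$$
Choose $n$ so that the first term of $\Sigma$ is less than $4^{-2N-1}$, and then $T$ so that the second one is too. Then $\Sigma^3\,64^{2N}<1/2$. \qed

\subsection{The global attractor}\label{secattr}

\begin{lemma}\label{Mtau}
One has $M(P)^N\geq\max(\tau,\tau^{-1})$. In particular $M(P)\geq 1$.
\end{lemma}

{\bf Proof.} We have $\prod_{i=1}^ND_{i+k}=\tau^{3k}\prod_{i=1}^ND_i$ for every $k\in\Z$. So (\ref{cramer}) and Lemma \ref{conv} give
$$
M(P)^N\geq\prod_{i=1}^N\frac{p_{i-1,i,i+2}}{(D_{i-1}D_iD_{i+2})^{1/3}}
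=\tau^{-1}\prod_{i=1}^N\frac{h_i}{u_i}\geq\tau^{-1}.
$$
Reversal gives $M(P)^N\geq\tau$. \qed

\vskip 2mm
{\bf Proof of Theorem \ref{thcomp}.} Take $n_1$ and $T$ from Proposition \ref{halve}. Since $n_1\geq 2N$, Corollary \ref{cortrop}ii) shows that $M\circ H^{n_1}$ is bounded on the set $\{T^{-1}\leq\tau\leq T\}$, say by $C_1\geq 1$. Hence for every $P$
$$
M(H^{n_1}(P))\leq\max\bigl(C_1,\tfrac12M(P)\bigr).
$$
Iterating, and using Lemma \ref{diag}i) for the remaining steps, we obtain
$$
M(H^n(P))\leq 64^{n_1}\max\bigl(C_1,\;2^{-\lfloor n/n_1\rfloor}M(P)\bigr).
$$
This proves (\ref{main}).

Put $C_2=64^{n_1}C_1$. For $n\geq n_1(1+\log_2M(P))$ we get $M(H^n(P))\leq C_2$. By Lemma \ref{Mtau}, the twist of $H^n(P)$ then lies in $[C_2^{-N},C_2^N]$. Let ${\cal K}_N$ be the closure of the image under $H^{2N}$ of the set $\{C_2^{-N}\leq\tau\leq C_2^N\}$. It is compact by Corollary \ref{cortrop}ii), and
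$$
H^n(P)\in{\cal K}_N\qquad\mbox{for all}\quad n\geq 2N+n_1(1+\log_2M(P)).
$$
Since $M$ is bounded on compact sets, ${\cal K}_N$ has the required property. \qed

\vskip 2mm
{\bf Proof of Corollary \ref{collapse}.} The vertices of $H(P)$ lie in the interiors of the sides of $P$. So $H^2(P)$ lies in the interior of $P$. Its diameter in the Hilbert metric of $P$ is a continuous function on ${\cal C}_N$. Let $\delta$ be the maximum of this function on ${\cal K}_N$.

On the interval $(-1,1)$ the Hilbert distance is $|{\rm artanh}\,x-{\rm artanh}\,y|$. So a segment of Hilbert length at most $\delta$ occupies at most the fraction $\tanh(\delta/2)$ of the chord containing it. Therefore, for all large $n$, the Euclidean diameters satisfy
$$
{\rm diam}\,H^{n+2}(P)\leq\tanh(\delta/2)\;{\rm diam}\,H^n(P).
$$
Take $q_N=\sqrt{\tanh(\delta/2)}$. \qed

\begin{definition}
The {\rm global attractor} ${\cal A}_N\subset{\cal C}_N$ is the set of all limits of sequences $H^{n_k}(P_k)$ with $P_k\in{\cal K}_N$ and $n_k\to\infty$.
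\end{definition}

\begin{lemma}\label{attr}
The set ${\cal A}_N$ is compact and non-empty, and $H({\cal A}_N)={\cal A}_N$. If ${\cal L}\subset{\cal C}_N$ is compact, then any neighbourhood of ${\cal A}_N$ contains $H^n({\cal L})$ for all large $n$.
\end{lemma}

{\bf Proof.} By Theorem \ref{thcomp}, every sequence as in the definition eventually lies in ${\cal K}_N$. So it has a subsequence converging to a point of ${\cal A}_N$. The set ${\cal A}_N$ is closed by a diagonal argument, hence compact.

Continuity gives $H({\cal A}_N)\subset{\cal A}_N$. If $H^{n_k}(P_k)\to P$, then any limit point of $H^{n_k-1}(P_k)$ is a preimage of $P$ in ${\cal A}_N$. This gives the opposite inclusion.

Some iterate of $H$ maps ${\cal L}$ into ${\cal K}_N$. So if the last claim failed, there would be a sequence as in the definition with no limit point in ${\cal A}_N$, which is impossible. \qed

\subsection{Convex hexagons}

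\paragraph{Brianchon hexagons.} Let ${\cal B}\subset{\cal C}_6$ be the zero set of $m$.

\begin{lemma}\label{bri}
The set ${\cal B}$ is invariant under $H$, and on it $H^n$ converges uniformly to the regular class.
\end{lemma}

{\bf Proof.} Put the common point of the main diagonals at the origin of the affine chart. After a linear map, the $i$-th vertex lies on the ray spanned by $\zeta_i=(\cos\frac{\pi i}{3},\sin\frac{\pi i}{3})$. So the hexagon has a lift $V_i=(\zeta_i,\psi_i)$, with $\psi_i>0$ periodic. Rescaling the last coordinate, we may assume that the mean of the $\psi_i$ is $1$.

The linear form $(\zeta,\psi)\mapsto\det(\zeta_{i-1},\zeta)$ vanishes on $V_{i-1}$ and $V_{i+2}$, and takes equal values on $V_i$ and $V_{i+1}$. By (\ref{mid}), the projective midpoints are $(\zeta_i+\zeta_{i+1},\psi_i+\psi_{i+1})$. The vectors $\zeta_i+\zeta_{i+1}$ are the images of the $\zeta_i$ under a single similarity. Thus $H(P)$ is projectively equivalent to the hexagon of the same form with
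$$
\psi_i'=\tfrac12(\psi_i+\psi_{i+1}).
$$
This averaging operator multiplies the Euclidean norm of a vector of mean zero by at most $\sqrt3/2$. Since $0<\psi_i<6$, its iterates tend uniformly to $\psi\equiv 1$, which is the regular hexagon. \qed

\paragraph{Coordinates given by the central triangle.} Suppose now that $m(P)>0$. Let $e_1,e_2,e_3$ be vectors in the cone over $P$ representing the vertices of the central triangle. They form a basis of $\R^3$.

For $\{i,j,k\}=\{1,2,3\}$, let $s_k$ be the Hilbert distance between $e_i$ and $e_j$. Let $V_{ij}$ be the endpoint of the main diagonal $e_ie_j$ which lies beyond $e_i$. We scale it so that
$$
V_{ij}=e_i-t_{ij}e_j,\qquad t_{ij}>0.
$$
Computing the cross-ratio of $V_{ij},e_i,e_j,V_{ji}$ gives $t_{ij}t_{ji}=e^{-2s_k}$. The cyclic order of the vertices of $P$ is
$$
V_{12},\ V_{13},\ V_{23},\ V_{21},\ V_{31},\ V_{32}.
$$

Rescaling $e_i\mapsto c_ie_i$ multiplies $t_{ij}$ by $c_i/c_j$. So we can arrange that, for some $\omega>0$ and every cyclic permutation $(i,j,k)$ of $(1,2,3)$,
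$$
t_{ij}=\omega e^{-s_k},\qquad t_{ji}=\omega^{-1}e^{-s_k}.
$$
Put $\varphi=3\log\omega$.

\begin{lemma}\label{tri}
One has $|\varphi|<s_i+s_k-s_j$ whenever $\{i,j,k\}=\{1,2,3\}$. In particular $|\varphi|<s_k$ and $|s_i-s_j|<s_k$.
\end{lemma}

{\bf Proof.} The vertices $V_{ij}$ and $V_{jk}$ are not adjacent. So the vector
$$
V_{ij}+t_{ij}V_{jk}=V_{ik}+(t_{ik}-t_{ij}t_{jk})\,e_k
$$
lies in the interior of the cone over $P$, as does $e_k$. Applying a linear form which supports the cone at $V_{ik}$, we get $t_{ij}t_{jk}<t_{ik}$. This inequality for the orders $(i,j,k)$ and $(k,j,i)$ gives the first claim, and hence the triangle inequalities. Adding two instances of the first claim gives $|\varphi|<s_k$. \qed

\begin{proposition}\label{prophex}
Inequality (\ref{hexineq}) holds for every convex hexagon.
\end{proposition}

{\bf Proof.} If $m(P)=0$, this follows from Lemma \ref{bri}. Otherwise write $m=m(P)$, $\sigma_k=\sinh s_k$, and
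$$
\delta_1=\sinh(s_3-s_2),\qquad\delta_2=\sinh(s_1-s_3),\qquad\delta_3=\sinh(s_2-s_1).
$$
We work in the basis $e_1,e_2,e_3$, and repeatedly use the identity
\begin{equation}\label{sinh}
\sinh(x+y)=e^{\pm x}\sinh y+e^{\mp y}\sinh x.
\end{equation}

The sides $V_{12}V_{13}$ and $V_{21}V_{31}$ are opposite. For each of them the two neighbouring vertices are $V_{23}$ and $V_{32}$, on which the first coordinate vanishes. By (\ref{mid}), their projective midpoints are represented by $S^+=V_{12}+V_{13}$ and $S^-=-V_{21}/t_{21}-V_{31}/t_{31}$. That is,
$$
S^\pm=\bigl(2,\ -\omega e^{\mp s_3},\ -\omega^{-1}e^{\mp s_2}\bigr).
$$
Their vector product is $S^+\times S^-=-2L_1$, where $L_1$ is the first row of the matrix
$$
L=\begin{pmatrix}
\delta_1&-2\omega^{-1}\sigma_2&2\omega\sigma_3\\
2\omega\sigma_1&\delta_2&-2\omega^{-1}\sigma_3\\
-2\omega^{-1}\sigma_1&2\omega\sigma_2&\delta_3
\end{pmatrix}.
$$
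By cyclic symmetry, the rows $L_1,L_2,L_3$ are linear forms defining the three main diagonals of $H(P)$.

Expanding the determinant, we find
$$
\det L=16\,\sigma_1\sigma_2\sigma_3\sinh\varphi+\delta_1\delta_2\delta_3
+4(\delta_1\sigma_2\sigma_3+\delta_2\sigma_3\sigma_1+\delta_3\sigma_1\sigma_2).
$$
Put $x_k=\coth s_k$. Then $\delta_1=\sigma_2\sigma_3(x_2-x_3)$ and $\sigma_1^{-2}=x_1^2-1$, and similarly for the other indices. So the last bracket equals
$$
(\sigma_1\sigma_2\sigma_3)^2\sum_{\rm cyclic}(x_1^2-1)(x_2-x_3)
=-(\sigma_1\sigma_2\sigma_3)^2\prod_{\rm cyclic}(x_2-x_3)=-\delta_1\delta_2\delta_3.
$$
Thus $\det L=16\,\sigma_1\sigma_2\sigma_3\sinh\varphi-3\delta_1\delta_2\delta_3$. Lemma \ref{tri} gives $|\delta_k|<\sigma_k$, so
\begin{equation}\label{num}
|\det L|\leq\sigma_1\sigma_2\sigma_3\,(16\sinh|\varphi|+3).
\end{equation}

Let $s'$ be the Hilbert length, in $H(P)$, of the segment cut out on the diagonal $S^+S^-$ by the other two main diagonals. Using (\ref{sinh}), we get $L_2(S^\pm)=\omega U_\pm$ and $L_3(S^\pm)=-\omega^{-1}W_\pm$, where
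\begin{align*}
U_\pm&=3\sigma_1+\sigma_3e^{\pm(s_1-s_3)}+2\sigma_3e^{\mp s_2-\varphi},\\
W_\pm&=3\sigma_1+\sigma_2e^{\pm(s_1-s_2)}+2\sigma_2e^{\mp s_3+\varphi}.
\end{align*}
By the definition of the Hilbert metric, $2s'=\bigl|\log\frac{U_+W_-}{U_-W_+}\bigr|$. Also
$$
U_+W_--U_-W_+=-(L_2\times L_3)\cdot(S^+\times S^-)=2\det L.
$$
Therefore
\begin{equation}\label{exact}
\sinh s'=\frac{|\det L|}{\sqrt{U_+U_-W_+W_-}}.
\end{equation}

Apply the Cauchy--Schwarz inequality to $U_+U_-$ and to $W_+W_-$. It shows that the denominator in (\ref{exact}) is at least
\begin{align*}
&(3\sigma_1+\sigma_3+2\sigma_3e^{-\varphi})(3\sigma_1+\sigma_2+2\sigma_2e^{\varphi})\\
&\qquad=9\sigma_1^2+3\sigma_1\sigma_2+3\sigma_1\sigma_3+5\sigma_2\sigma_3\\
&\qquad\quad+(6\sigma_1\sigma_2+2\sigma_2\sigma_3)e^{\varphi}+(6\sigma_1\sigma_3+2\sigma_2\sigma_3)e^{-\varphi}.
\end{align*}
Each product $\sigma_i\sigma_j$ with $i\neq j$ is at least $\sigma_1\sigma_2\sigma_3/m$. So the denominator is at least $\sigma_1\sigma_2\sigma_3(11+16\cosh\varphi)/m$. Combining this with (\ref{num}), we get
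$$
\sinh s'\leq m\,\frac{16\sinh|\varphi|+3}{16\cosh\varphi+11}
\leq m\,\frac{16\sinh|\varphi|+3}{16\sinh|\varphi|+11}
\leq m\,\frac{16m+3}{16m+11}.
$$
The last step uses $\sinh|\varphi|<m$, which holds by Lemma \ref{tri}. By cyclic symmetry the same bound holds for the other two sides of the new central triangle. \qed

\vskip 2mm
{\bf Proof of Theorem \ref{thhex}.} Let $m_0$ be the maximum of $m$ on the compact set ${\cal A}_6$. The right side of (\ref{hexineq}) is increasing in $m(P)$, and $H({\cal A}_6)={\cal A}_6$. So Proposition \ref{prophex} gives
$$
m_0\leq m_0\,\frac{16m_0+3}{16m_0+11},
$$
which forces $m_0=0$. Hence ${\cal A}_6=H^n({\cal A}_6)\subset H^n({\cal B})$ for every $n$. By Lemma \ref{bri}, the set ${\cal A}_6$ consists of the regular class alone. By Lemma \ref{attr}, the iterates $H^n$ converge to this class uniformly on compact subsets of ${\cal C}_6$. \qed

\end{document}
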